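\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gG}{\varGamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\fiso}{f_{\rm iso}}
\DeclareMathOperator{\OC}{OC}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Multiple coincidences of rational lattices]
{Multiple coincidences of rational lattices\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The intersections of a lattice with several rotated copies of itself
  are counted for every rational lattice of dimension $d\ge 3$. Their
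  number up to index $x$ is asymptotic to $x^{d-1}$ times a product of
  local densities. This follows from a local-global principle with a
  sparse set of exceptions, whose size is determined. The generating
  function is an Euler product precisely for class number one, and the
  number of copies needed is bounded precisely for spinor class number
  one. Zeiner's multiplicativity question is answered, and the
  generating function of the root lattice $A_4$ is given in closed form.
\end{abstract}

\maketitle

\section{Introduction and general setting}

Let $\gG$ be a lattice in Euclidean $d$-space. Its \emph{coincidence
isometries} are the $R\in\OO(d,\RR)$ for which
$\varSigma(R)=[\gG:\gG\cap R\gG]$ is finite, and they form a group
$\OC(\gG)$. A sublattice
\[
   \gG\cap R_1\gG\cap\dots\cap R_k\gG\, ,
   \qquad R_1,\dots,R_k\in\OC(\gG)\, ,
\]
is a \emph{multiple coincidence site lattice} (MCSL), and we call the
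least possible $k$ its \emph{order}. For $1\le k\le\infty$, let
$f_k(m)$ be the number of MCSLs of index $m$ and order at most $k$,
and put
\[
   \varPhi^{(k)}_{\gG}(s)\,:=\,\sum_{m=1}^{\infty}\frac{f_k(m)}{m^s}\, .
\]
So, $f_1$ counts the ordinary coincidence site lattices (CSLs), while
$f_\infty$ counts all MCSLs. We also write $\fiso(m)$ for the number of
lattices $R\gG$ with $\varSigma(R)=m$.

Ordinary CSLs describe the boundary between two grains of a crystal.
Multiple ones describe the junctions of several grains \cite{Ge}, and
also occur in quantisation \cite{SB}. The ordinary problem was solved
for highly symmetric lattices up to dimension four by unique
factorisation in number fields and quaternion algebras, see
\cite{B,BZ}. For $A_4$, Baake, Grimm, Heuer and Zeiner \cite{BGHZ}
counted the coincidence rotations and found the possible indices of
the MCSLs, and the CSLs were counted in \cite{HZ}. The MCSLs themselves
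have been enumerated in the plane \cite{BG} and for the cubic lattices
in $3$-space \cite{Z1,BZ}, but apparently not beyond. In those cases,
the generating function is an Euler product and the order is bounded.
Zeiner \cite{Z2} expressed multiplicativity in terms of
factorisations, and asked whether the multiplicativity of $f_1$ implies
that of $\fiso$.

Here, we treat all rational lattices with $d\ge 3$. For
$2\le k\le\infty$, we prove
\[
   \sum_{m\le x}f_k(m)\,\sim\,\varrho_k\,\frac{x^{d-1}}{d-1}\, ,
\]
where $\varrho_k$ is a product of local densities. The reason is that
almost every sublattice that is an MCSL at each prime is a true MCSL.
The proportion of exceptions is $0$, $(\log x)^{-1+o(1)}$ or
$(\log x)^{-1/2+o(1)}$, depending on the genus (Theorem~\ref{main}).
The two features of the known examples turn out to be rare, and
Theorems~\ref{euler} and \ref{orders} characterise them. Zeiner's
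question has a positive answer for these lattices, but a negative one
in general (Remark~\ref{counter}). The local problem is solved at all
but finitely many primes in Section~\ref{sec-local}, and at all primes
for $A_4$ (Theorem~\ref{a4}). Our main external tool is the
equidistribution of Kneser's neighbours \cite{K,HJ,Ch}.

From now on, except in Remark~\ref{counter}, let $d\ge3$ and let $\gG$
be \emph{rational}. This means that we can scale the inner product $B$
such that $Q(x)=\frac12B(x,x)$ is integer-valued on $\gG$. With
$V=\QQ\gG$, one has $\OC(\gG)=\OO(V)$. A subscript $p$ denotes $p$-adic
completion, and a star the dual with respect to $B$. A lattice in $V$
is determined by its completions, which may be changed at will at
finitely many primes. The \emph{genus} of $\gG$ consists of the
lattices $L\subset V$ with $L_p\in\OO(V_p)\gG_p$ for all $p$. It splits
into a finite number $h$ of $\OO(V)$-orbits, or \emph{classes}, see
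\cite{OM} for background. Implied constants may depend on $\gG$.

Let us say that a sublattice $M\subset\gG$ has \emph{local order} at
most $k$ when each $M_p$ is the intersection of $\gG_p$ with at most
$k$ lattices from $\OO(V_p)\gG_p$. Let $g_k(m)$ be the number of such
sublattices of index $m$.

\begin{lemma}\label{basic}
  The function $g_k$ is multiplicative, and $f_k\le g_k$, with equality
  if\/ $h=1$. For $k\ge d$, one has $g_k=g_d$.
\end{lemma}
\begin{proof}
The conditions at different primes are independent, and together they
say that $M$ is the intersection of $\gG$ with at most $k$ members of
its genus. If $M_p$ is an intersection of lattices, $M_p^*$ is the sum
of their duals. As $M_p^*/pM_p^*$ has dimension $d$, some $d$ of the
summands suffice, by Nakayama's lemma.
\end{proof}

\section{Rational lattices and their arithmetic structure}

For a fractional ideal $\fa$ of $\ZZ_p$, a lattice $J$ in a
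non-degenerate quadratic space over $\QQ_p$ is \emph{$\fa$-maximal} if
it is maximal subject to $Q(J)\subset\fa$. For $\fa=\ZZ_p$, it is just
called \emph{maximal}. We recall the following from
\cite[\S\S\,82, 91]{OM}.

\begin{fact}\label{maximal}
  Each finitely generated submodule with $Q$-values in $\fa$ lies in an
  $\fa$-maximal lattice, and all $\fa$-maximal lattices in the same
  space are isometric. A primitive isotropic vector $e$ of such a
  lattice $J$ gives a splitting $J=\langle e,e'\rangle\perp J_1$, where
  $Q(e')=0$, the number $B(e,e')$ generates $\fa$, and $J_1$ is
  $\fa$-maximal. \qed
\end{fact}

Call a prime $p$ \emph{good} if $p\nmid 2\det\gG$. Then,
$\OO(V_p)\gG_p$ is the set of self-dual lattices in $V_p$. Two of them
are \emph{neighbours} when their intersection has index $p$ in both.
Their basic properties are as follows \cite{K,Ch}.

\begin{fact}\label{neighbours}
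  For good $p$, the number $c_p$ of neighbours of\/ $\gG_p$ satisfies
  $p^{d-2}\le c_p=p^{d-2}+O(p^{d-3})$. They form one orbit under\/
  $\OO(\gG_p)$. If\/ $\gG_p=\langle e,e'\rangle\perp J_1$ as above, one
  of them is $\gamma_p\gG_p$, where $\gamma_p$ fixes $J_1$ pointwise and
  maps $(e,e')$ to $(e/p,pe')$. The intersection of two neighbours lies
  in no third self-dual lattice. In particular, $g_k(p)=c_p$ for all
  $k\ge1$. \qed
\end{fact}

Let $G$ be the restricted product of the groups $\OO(V_p)$, and
$K=\prod_p\OO(\gG_p)$. Let $G'\subset G$ consist of the elements with
trivial determinant and spinor norm at each prime. The quotient
$S=G/\OO(V)G'K$ is an elementary Abelian $2$-group, which we write
additively. For $L=g\gG$, the image $\theta(L)$ of $g$ in $S$ is a sum
of local terms $\theta_p(L_p)$, with $\theta_p(\gG_p)=0$. The fibres of
$\theta$ are the \emph{spinor genera}. Passing to a neighbour at $p$
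changes $\theta$ by the image $\sigma_p$ of $\gamma_p$. The next fact
is standard, see \cite[\S\,102]{OM} and \cite[Sec.~3]{Ch}.

\begin{fact}\label{spinor}
  The group $S$ is finite, and $p\mapsto\sigma_p$ is induced by a
  surjective homomorphism $(\ZZ/n\ZZ)^{\times}\to S$, for some $n$. So,
  each value is taken on a set of primes of density $1/|S|$. \qed
\end{fact}

We equip the compact space $\OO(V)\backslash G$ with its invariant
probability measure.

\begin{fact}\label{gap}
  There are numbers $\eta_p$, which depend only on $d$ and $p$ and tend
  to $0$ as $p\to\infty$, with the following property for good $p$. If
  $\phi,\phi'\in L^2(\OO(V)\backslash G)$ are fixed by an open subgroup
  that contains\/ $\OO(\gG_p)$, and are orthogonal to all
  $G'$-invariant functions, then
  \[
    \Bigl|\int\phi(g)\,\phi'(g\gamma_p)\,\mathrm{d}g\Bigr|
    \,\le\,\eta_p\,\|\phi\|_2\,\|\phi'\|_2\, .
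  \]
\end{fact}

This is the usual bound for Hecke operators, compare \cite{COU} and
\cite[Sec.~3]{GMO}. By strong approximation, the representation
generated by $\phi$ and $\phi'$ has no non-zero vector fixed by
$\mathrm{Spin}(V_p)$. For $d\ge5$, this group has rank at least two, and
the bound is a purely local result of Oh \cite[Thm.~1.1]{Oh}. For
$d=3$ and $d=4$, it comes from the Jacquet--Langlands correspondence
and the bound for $\mathrm{GL}(2)$ in \cite{GJ}. For the application
to neighbours, see \cite[Sec.~6]{Ch}. It is essential below that
neither argument depends on the open subgroup.

Let $P$ be a finite set of good primes. A \emph{$P$-cube} consists of a
lattice $L$ in the genus, its \emph{base}, together with a neighbour
$L'_p$ of $L_p$ for each $p\in P$. Its \emph{vertices} are the lattices
$L^A$ with $A\subset P$, obtained from $L$ by replacing $L_p$ with $L'_p$
for all $p\in A$. The group $G$ permutes the $P$-cubes transitively. A
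\emph{random} cube, defined up to isometry, is the image of a fixed one
under a random element of $\OO(V)\backslash G$. By invariance of the
measure, all its vertices have the same distribution, $\theta(L)$ is
uniform on $S$, and the $L'_p$ are independent and uniform when $L$ is
given. Let $\mu>0$ be the probability that $L$ is isometric to $\gG$.
Note that $\mu=1$ only if $h=1$.

For a good prime $p\notin P$, the vertices of a $(P\cup\{p\})$-cube form
two $P$-cubes. We call them the \emph{lower} and the \emph{upper face},
according to whether $p\notin A$ or $p\in A$.

\begin{lemma}\label{faces}
  Take a random $(P\cup\{p\})$-cube, conditioned on $\theta(L)=\sigma$.
  Consider an isometry invariant property of its lower face and one of
  its upper face, with probabilities $a$ and $b$. Then, the probability
  that both hold differs from $ab$ by at most $\eta_p\sqrt{ab}$.
\end{lemma}
\begin{proof}
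Let $K_P\subset K$ be the stabiliser of the $P$-cube with base $\gG$ and
neighbours $\gamma_q\gG_q$. At $q\in P$, it contains $\OO(J_1)$, hence a
reflection, and the maps $(e,e')\mapsto(ue,u^{-1}e')$ for all units $u$.
These realise all determinants and spinor norms that occur in
$\OO(\gG_q)$, so that $K_PG'=KG'$. A $K_P$-invariant function with mean
zero on each fibre of $\theta$ is thus orthogonal to all $G'$-invariant
functions. Now, apply Fact~\ref{gap} to the centred indicator functions
of the two properties on the fibres over $\sigma$ and $\sigma+\sigma_p$,
extended by zero.
\end{proof}

For $P=\varnothing$, this gives the limit law of Chenevier \cite{Ch}. If
$\theta(L)=\sigma_p$, the proportion of the neighbours of $L$ at $p$
that are isometric to $\gG$ is
\begin{equation}\label{statistics}
   \mu\,|S|+O(\eta_p)\, ,
\end{equation}
and it is $0$ otherwise. Iterating the lemma has two further
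consequences. The first is that a large cube misses a given class with
super-exponentially small probability.

\begin{lemma}\label{avoid}
  For each $\eps>0$, there are constants $p_0$ and $C$ such that all
  primes $p>p_0$ are good and the following holds. Let $L$ be in the
  genus, and let $P$ be a finite set of primes $p>p_0$ whose $\sigma_p$
  generate $S$. Then, the proportion of $P$-cubes with base $L$ that
  have no vertex isometric to $\gG$ is at most $C\eps^{|P|}$.
\end{lemma}
\begin{proof}
We may assume $\eps<\mu$. Choose $p_0>2\det\gG$ such that
$\eta_p\le\eps/2$ for $p>p_0$. Let $\beta(P)$ be the maximum, over
$\sigma\in S$, of the probability that a random $P$-cube with
$\theta(L)=\sigma$ has no vertex isometric to $\gG$. A cube has this
property exactly when both faces have it, so Lemma~\ref{faces} gives
\begin{equation}\label{recursion}
   \beta(P\cup\{p\})\,\le\,\beta(P)\,\bigl(\beta(P)+\eps/2\bigr).
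\end{equation}
Start with a subset $P_0\subset P$ of at most $|S|$ primes whose
$\sigma_p$ generate $S$. Each $\sigma$ is a sum $\sum_{p\in A}\sigma_p$
with $A\subset P_0$. The vertex $L^A$ is then a random member of the
spinor genus of $\gG$, whence $\beta(P_0)\le1-\mu$.

Add the other primes one at a time. By \eqref{recursion}, each step
multiplies $\beta$ by at most $1-\mu/2$. After a number of steps that is
bounded in terms of $\eps$ and $\mu$, one has $\beta\le\eps/2$, and each
later step gains a factor $\eps$. Prescribing the class of the base
only costs a constant factor, as there are finitely many classes.
\end{proof}

The second consequence is that, nevertheless, every pattern of classes
occurs.

\begin{lemma}\label{universal}
  For each $r\ge0$, there is a set $P$ of $r$ good primes such that
  every assignment of classes from the spinor genus of\/ $\gG$ to the
  subsets of $P$ is realised by the vertices of a $P$-cube.
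\end{lemma}
\begin{proof}
The case $r=0$ is trivial. Let $P$ work for $r$. There are finitely many
isometry classes of $P$-cubes, each of positive probability. Choose a
good prime $p\notin P$ with $\sigma_p=0$ and with $\eta_p$ below all
these probabilities. By Lemma~\ref{faces}, any two $P$-cubes with
$\theta(L)=0$ are then isometric to the two faces of one
$(P\cup\{p\})$-cube. So, $P\cup\{p\}$ works for $r+1$.
\end{proof}

\section{Multiple coincidences via $p$-adic quadratic forms}
\label{sec-local}

We begin with an estimate that is valid at every prime.

\begin{lemma}\label{growth}
  One has $g_\infty(p^n)=O\bigl((n+1)\,p^{(d-2)n}\bigr)$, uniformly in
  $p$ and $n$.
\end{lemma}
\begin{proof}
The form $Q_0=2\det(\gG)\,Q$ is integer-valued on $\gG^*$. Let $M$ be
counted by $g_\infty(p^n)$. Then, $N=M_p^*$ is a sum of isometric copies
of $\gG_p^*$, so it is generated by vectors on which $Q_0$ is integral.
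Take any basis $v_1,\dots,v_d$ of $\gG_p^*$ with
\[
   N\,=\,\langle p^{-a_1}v_1,\dots,p^{-a_d}v_d\rangle\, ,\qquad
   a_1\ge\dots\ge a_d\ge0\, ,
\]
where $a_1+\dots+a_d=n$. One of the generators has a unit as its first
coordinate. Up to a unit, it is $p^{-a_1}(v_1+p^{a_1-a_2}w)$ with
$w\in\gG_p^*$, which gives
\begin{equation}\label{congruence}
   Q_0(v_1)\,\equiv\,0 \pmod{p^{a_1-a_2}}\, .
\end{equation}

There are $O\bigl(p^{\sum_i(d+1-2i)a_i}\bigr)$ lattices with given
exponents $a_i$, see \cite[Ch.~V.2]{M}. A Haar random basis produces each
of them with equal probability, and $v_1$ is then a uniform primitive
vector. At primitive vectors, the gradient of $Q_0$ has bounded
valuation, which is $0$ for good $p$. By Hensel's lemma,
\eqref{congruence} thus has probability $O(p^{a_2-a_1})$. So, these
exponents contribute $O\bigl(p^{(d-2)n-3(a_3+\dots+a_d)}\bigr)$, and it
remains to sum over $a_2\le n$ and over $a_3,\dots,a_d$.
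\end{proof}

Let $N\subset V_p$ be a lattice, and let $Q(N)$ generate the ideal
$p^{-j}\ZZ_p$. The reduction of $p^jQ$ is a non-zero quadratic form on
$N/pN$, which we call the \emph{leading form} of $N$. A zero of it is
\emph{smooth} if it lies outside the radical of the associated bilinear
form. By Hensel's lemma, a smooth zero lifts to an isotropic $u\in N$
with $B(u,N)=p^{-j}\ZZ_p$. Any such $u$ gives a splitting
\begin{equation}\label{split}
   N\,=\,\langle u,w\rangle\perp N_1\, ,\qquad
   Q(u)=Q(w)=0\, ,\quad B(u,w)=p^{-j}.
\end{equation}

Call $p$ \emph{tame} if $\gG_p$ is maximal and $pQ(\gG_p^*)\subset\ZZ_p$.
Good primes are tame. For $A_4$, $D_4$, $A_6$, $E_6$ and the even
unimodular lattices, all primes are tame.

\begin{theorem}\label{criterion}
  Let $p$ be tame. A proper sublattice $M_p$ of\/ $\gG_p$ is an
  intersection of isometric copies of\/ $\gG_p$ if and only if the
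  leading form of $M_p^*$ has a smooth zero.
\end{theorem}
\begin{proof}
Put $N=M_p^*$, and note that $j\ge1$ by maximality. If $U\subset N$ is a
totally isotropic submodule, $Q$ is integral on $M_p+U$. By
Fact~\ref{maximal}, this lattice lies in an isometric copy $L_U$ of
$\gG_p$, and $U\subset L_U\subset L_U^*\subset N$. Consequently,
\begin{equation}\label{cover}
   N=U_1+\dots+U_k \quad\text{implies}\quad
   M_p=L_{U_1}\cap\dots\cap L_{U_k}\, .
\end{equation}
In the situation of \eqref{split}, $N$ is generated by the isotropic
vectors $u$, $w$ and $z+u-p^jQ(z)w$ with $z\in N_1$. This proves
sufficiency.

Conversely, let $N$ be a sum of copies of $\gG_p^*$. If $j\ge2$, tameness
shows that $N/pN$ is spanned by zeros of the leading form. Were they all
in the radical, the form would vanish identically, which it does not.
If $j=1$, the radical is $M_p/pN$, and any vector of
$\gG_p\setminus M_p$ gives a smooth zero.
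\end{proof}

At good primes, the bound $d$ of Lemma~\ref{basic} can be replaced by an
absolute constant.

\begin{prop}\label{six}
  For good $p$, each intersection in Theorem~$\ref{criterion}$ is an
  intersection of at most six copies of\/ $\gG_p$. If $d\ge9$, some
  require six copies besides $\gG_p$ itself.
\end{prop}
\begin{proof}
By \eqref{cover}, we have to write $N$ as a sum of six totally isotropic
submodules. For this, we may rescale $Q$ so that $j=0$ in \eqref{split}.
Put $e_1=u$ and $e_2=w$, and let $e_3,\dots,e_d$ be an orthogonal basis
of $N_1$ on which the valuation of $Q$ is non-decreasing. It suffices to
find isotropic vectors $v_i\in e_i+\langle e_1,\dots,e_{i-1}\rangle$ such
that $v_i\perp v_l$ whenever $i\equiv l \bmod 6$. Take $v_1=u$, $v_2=w$
and $v_i=e_i+u-Q(e_i)w$ for $3\le i\le6$.

For $i>6$, put $N'=\langle e_1,\dots,e_{i-1}\rangle$ and
$\fa=Q(e_i)\ZZ_p$, and take duals within $\QQ_pN'$. By the ordering of
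the basis, $Q(\fa N'^*)\subset\fa$. So, $\fa N'^*$ lies in an
$\fa$-maximal lattice $J$, and $J\subset\fa J^*\subset N'$. The earlier
vectors $v_{i-6},v_{i-12},\dots$ span a totally isotropic space of
dimension $r=\lfloor(i-1)/6\rfloor\ge1$. Applying Fact~\ref{maximal}
$r$ times, we find an $\fa$-maximal summand $J_1$ of $J$ that is
orthogonal to this space and has rank $i-1-2r\ge4$. A non-degenerate
space of dimension at least four represents all of $\QQ_p$, so $J_1$
represents all of $\fa$ by Fact~\ref{maximal}. Choose $x\in J_1$ with
$Q(x)=-Q(e_i)$, and put $v_i=e_i+x$.

Now, let $d\ge9$. Then, $V_p$ represents every non-degenerate space of
dimension six. It thus contains a maximal lattice $N'$ of rank six with
the form
\[
   x_1x_2+(x_3^2-\Delta x_4^2)+p\,(x_5^2-\Delta x_6^2)\, ,
\]
where $\Delta$ is a non-square unit. Take a lattice $N''$ in the
orthogonal complement with $Q(N'')\subset p^2\ZZ_p$, and put
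$N=p^{-n}(N'\perp N'')$, with $n\ge1$ so large that $\gG_p\subset pN$.
Theorem~\ref{criterion} applies to $M_p=N^*$.

The natural surjection $N\to N'/pN'$ kills $\gG_p$. If $L\subset N$ is
self-dual, $Q$ vanishes modulo $p^2$ on the projection of $p^nL$ to $N'$.
The image of $L$ is therefore totally isotropic and, by the maximality
of $N'$, meets the radical trivially. Modulo the radical, the Witt index
is one, so this image is at most a line. Six such lattices are thus
needed to generate $N$.
\end{proof}

Next, we count. Let $p$ be tame and $V_p$ isotropic, as otherwise
$\gG_p$ is the only maximal lattice. Write
$L=\gG_p=\langle e,e'\rangle\perp L_1$ with $B(e,e')=1$, and put
$D=[L^*:L]$. For $y\in\QQ_pL_1$, let $\alpha(y)$ be the least $a\ge0$
with $p^ay\in L_1$ and $p^aQ(y)\in\ZZ_p$, and let $\bar\alpha(N_1)$ be
the mean of $\alpha$ over a lattice $N_1$. Finally, let $p^{d-1}\delta(N)$
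be the number of smooth zeros of the leading form of $N$.

\begin{prop}\label{formula}
  With this notation, one has, for $n\ge1$,
  \[
    g_\infty(p^n)\,=\,\frac{\delta(L)}{D}\sum_{j=1}^{n}p^{(d-1)j-n}
    \sum_{N_1}\frac{j+1-\bar\alpha(N_1)}
    {\delta\bigl(\langle e,p^{-j}e'\rangle\perp N_1\bigr)}\, ,
  \]
  where $N_1$ runs through the lattices in $\QQ_pL_1$ that contain
  $L_1^*$ with index $p^{n-j}$ and satisfy $p^jQ(N_1)\subset\ZZ_p$.
\end{prop}
\begin{proof}
Normalise Haar measure by $\vol(L)=1$, and let
$\omega=\mathrm{d}x/\mathrm{d}Q$ be the induced measure on the cone of
non-zero isotropic vectors. When $Q(N)$ generates $p^{-j}\ZZ_p$, let
$C(N)$ be the set of isotropic $u\in N$ with $B(u,N)=p^{-j}\ZZ_p$.
Hensel's lemma gives $\omega(C(N))=p^{-j}\vol(N)\,\delta(N)$. By
Theorem~\ref{criterion}, we must count the $N\supset L^*$ of volume
$Dp^n$ with $C(N)\ne\varnothing$. For fixed $j\ge1$, their number is
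\begin{equation}\label{double}
   \int\sum_{N:\,u\in C(N)}\frac{p^{j-n}}{D\,\delta(N)}\;
   \mathrm{d}\omega(u)\, .
\end{equation}
By Fact~\ref{maximal} and Witt cancellation, the cone is the disjoint
union of the $\OO(L)$-orbits $p^{-a}C(L)$ with $a\in\ZZ$, of measure
$p^{(d-2)a}\delta(L)$. We may thus take $u=p^{-a}e$.

For $y\in\QQ_pL_1$, Eichler's isometry $T_y$ fixes $e$, maps $e'$ to
$e'+y-Q(y)e$, and maps $z\in\QQ_pL_1$ to $z-B(y,z)e$. By \eqref{split},
the lattices with $u\in C(N)$ are
\[
   N\,=\,T_y\bigl(\langle p^{-a}e,p^{a-j}e'\rangle\perp N_1\bigr),
   \qquad p^jQ(N_1)\subset\ZZ_p\, .
\]
Here, $N$ determines $N_1$, and determines $y$ precisely modulo
$p^{j-a}N_1$. Applying $T_{-y}$ to $L^*$ shows that $L^*\subset N$ is
equivalent to
\[
   0\le a\le j\, ,\qquad L_1^*\subset N_1\, ,\qquad y\in N_1\, ,
   \qquad \alpha(y)\le a\, .
\]
The number of choices for $y$ is $p^{(d-2)(j-a)}$ times the proportion
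of $N_1$ on which $\alpha\le a$. Since $\alpha\le j$ on $N_1$, these
proportions add up to $j+1-\bar\alpha(N_1)$ for $0\le a\le j$. Inserting
this into \eqref{double} gives the claim.
\end{proof}

\section{Asymptotic counts, Euler products and orders}

The local counts have the expected mean value.

\begin{lemma}\label{mean}
  For $1\le k\le\infty$, the product
  \begin{equation}\label{rho}
     \varrho_k\,:=\,\prod_p\Bigl(1-\frac1p\Bigr)
     \sum_{n\ge0}\frac{g_k(p^n)}{p^{(d-1)n}}
  \end{equation}
  converges to a positive number, and
  $\sum_{m\le x}g_k(m)=\frac{\varrho_k}{d-1}\,x^{d-1}+O_\eps(x^{d-3/2+\eps})$.
  The Dirichlet series of $g_k$ extends meromorphically to\/
  $\mathrm{Re}(s)>d-\frac32$.
\end{lemma}
\begin{proof}
Write $g_k(m)\,m^{2-d}=\sum_{l\mid m}b(l)$ with multiplicative $b$.
Fact~\ref{neighbours} and Lemma~\ref{growth} give $b(p)=O(1/p)$ and
$b(p^n)=O(n)$. So, $\sum_l b(l)\,l^{-s}$ converges absolutely for
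$\mathrm{Re}(s)>\frac12$, with value $\varrho_k$ at $s=1$. This gives the
continuation, and also
$\sum_{m\le x}g_k(m)\,m^{2-d}=\sum_{l\le x}b(l)\lfloor x/l\rfloor
=\varrho_kx+O_\eps(x^{1/2+\eps})$. Partial summation completes the proof.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
  Let $\gG$ be a rational lattice of dimension $d\ge3$, and let\/
  $2\le k\le\infty$. As $x\to\infty$, the number
  $E_k(x)=\sum_{m\le x}\bigl(g_k(m)-f_k(m)\bigr)$ of exceptions to the
  local-global principle satisfies
  \[
     E_k(x)\,=\,\begin{cases}
       0\, , & \text{if } h=1\, ,\\
       x^{d-1}(\log x)^{-1+o(1)}, & \text{if } h>1\text{ and }|S|=1\, ,\\
       x^{d-1}(\log x)^{-1/2+o(1)}, & \text{if } |S|>1\, .
     \end{cases}
  \]
  In all cases, $\sum_{m\le x}f_k(m)\sim\frac{\varrho_k}{d-1}\,x^{d-1}$,
  where the constant $\varrho_k$ from \eqref{rho} depends only on the
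  genus of\/ $\gG$.
\end{theorem}
\begin{proof}
The case $h=1$ is in Lemma~\ref{basic}, and the last claim follows from
the first by Lemma~\ref{mean}. For the upper bounds, we may assume
$k\le d$, because $E_k\le E_d$ for $k\ge d$.

Fix $0<\eps<1$, and take $p_0$ from Lemma~\ref{avoid}, applied with
$\eps^2$. Given $m$, let $P$ be the set of primes $p>p_0$ that divide
$m$ exactly once. Suppose first that $S$ is generated by the elements
that occur at least twice among the $\sigma_p$ with $p\in P$. Sort $P$ by
the value of $\sigma_p$, and distribute the primes alternately into two
sets $P_1$ and $P_2$. Each has at least $(|P|-1)/2$ members, whose
$\sigma_p$ generate $S$.

Consider the sublattices $M$ counted by $g_k(m)$. For $p\notin P$, fix
$M_p$ together with a presentation
$M_p=\gG_p\cap L_{1,p}\cap\dots\cap L_{k,p}$. For $p\in P$, one has
$M_p=\gG_p\cap\gG'_p$ with a unique neighbour $\gG'_p$, and we choose
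these neighbours independently and uniformly. Put $P(1)=P_1$ and
$P(i)=P_2$ for $2\le i\le k$. Define a lattice $L_i$ in the genus by the
components $L_{i,p}$ for $p\notin P$ and by
\[
   L_{i,p}\,=\,\begin{cases}\gG_p\, , & p\in P(i)\, ,\\
   \gG'_p\, , & p\in P\setminus P(i)\, .\end{cases}
\]
Together with the $\gG'_p$ for $p\in P(i)$, it forms a $P(i)$-cube.

If we pick \emph{any} vertex from each of these $k$ cubes, their
intersection with $\gG$ is $M$. Indeed, all components at $p\in P$ are
$\gG_p$ or $\gG'_p$, and $\gG'_p$ occurs in the first vertex if $p\in P_2$
and in the second if $p\in P_1$. So, $M$ is an MCSL of order at most $k$
as soon as each cube has a vertex isometric to $\gG$. The base $L_i$ is
independent of the $\gG'_p$ with $p\in P(i)$. By Lemma~\ref{avoid}, the
probability of failure is therefore at most $kC\eps^{|P|-1}$.

If our supposition on $P$ does not hold, there is a non-trivial character
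$\psi$ of $S$ for which $P_\psi=\{p\in P\mid\psi(\sigma_p)=-1\}$ has at
most $|S|$ elements. For every $m$, we thus get
\[
   g_k(m)-f_k(m)\,\ll_\eps\,g_k(m)\,\eps^{|P|}
   +\sum_{\psi\ne1}g_k(m)\,\eps^{|P_\psi|}.
\]
Each term on the right is $m^{d-2}F(m)$, where $F\ge0$ is multiplicative
and $F(p^n)=O(n)$ by Lemma~\ref{growth}. For such functions,
\cite[Thm.~01]{HT} gives
\[
   \sum_{m\le x}F(m)\,\ll\,\frac{x}{\log x}\,
   \exp\Bigl(\sum_{p\le x}\frac{F(p)}{p}\Bigr).
\]
In the first term, $F(p)=\eps+O(1/p)$ for $p>p_0$. In the others, this
holds for the primes in half of the reduced residue classes of
Fact~\ref{spinor}, while $F(p)=1+O(1/p)$ in the other half. The
contributions to $E_k(x)$ are thus $O_\eps(x^{d-1}(\log x)^{-1+\eps})$
and $O_\eps(x^{d-1}(\log x)^{-(1-\eps)/2})$, the latter being absent for
$|S|=1$. This proves the upper bounds.

If $h>1$ and $|S|=1$, Eq.~\eqref{statistics} gives
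$g_k(p)-f_k(p)\sim(1-\mu)\,p^{d-2}$. The prime indices alone then show
$E_k(x)\gg x^{d-1}/\log x$.

If $|S|>1$, fix a character $\psi\ne1$ and a good prime $q$ with
$\psi(\sigma_q)=-1$. Let $m=qm'$, where $m'$ is a product of distinct
good primes $p$ with $\psi(\sigma_p)=1$, and let $M$ be counted by
$g_k(m)$. By Fact~\ref{neighbours}, the members of the genus that contain
$M$ are the vertices $\gG^A$ of one cube. If $q\in A$, one has
$\psi(\theta(\gG^A))=-1$, so $\gG^A$ is not isometric to $\gG$. The other
vertices all have the component $\gG_q\ne M_q$. Hence, $f_k(m)=0$, while
$g_k(m)\ge m^{d-2}$. The number of such $m\le x$ is asymptotic to a
positive multiple of $x/\sqrt{\log x}$, by Wirsing's theorem \cite{Wi}.
Those with $m>x/2$ give $E_k(x)\gg x^{d-1}/\sqrt{\log x}$.
\end{proof}

The proof needs $k\ge2$, since a single rotated copy is determined by its
CSL when the index is a product of distinct good primes. The next result
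also covers $k=1$.

\begin{theorem}\label{euler}
  For a rational lattice $\gG$ with $d\ge3$, the following are
  equivalent.
  \begin{enumerate}
  \item The class number is $h=1$.
  \item The function $\fiso$ is multiplicative.
  \item The function $f_k$ is multiplicative for one, and then for
    every, $1\le k\le\infty$.
  \item The series $\varPhi^{(k)}_\gG(s)$ extends meromorphically to a
    neighbourhood of $s=d-1$ for one, and then for every,
    $2\le k\le\infty$.
  \end{enumerate}
\end{theorem}
\begin{proof}
If $h=1$, the lattices $R\gG$ fill the genus, so their components can be
chosen independently. This gives (2), and Lemmas~\ref{basic} and
\ref{mean} give (3) and (4) for every $k$.

Let $h>1$. For distinct good primes $p$ and $q$, Fact~\ref{neighbours}
implies $f_k(p)=\fiso(p)$ and $f_k(pq)\ge f_1(pq)=\fiso(pq)$. Let
$p,q\to\infty$ with $\sigma_p=\sigma_q=\sigma$. Applying
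\eqref{statistics} at $q$ to each neighbour of $\gG$ at $p$, we find
$\fiso(pq)\sim\mu|S|\,c_pc_q$. If $|S|>1$, we take $\sigma\ne0$, so that
$\fiso(p)=0$. If $|S|=1$, we have $\fiso(p)\fiso(q)\sim\mu^2c_pc_q$ with
$\mu<1$. In both cases, neither $\fiso$ nor any $f_k$ is multiplicative.

For $k\ge2$, we have seen that $x^{d-1}/\log x\ll E_k(x)=o(x^{d-1})$. As
$s$ decreases to $d-1$, the Dirichlet series of $g_k-f_k$ is therefore
unbounded, but $o\bigl(1/(s-d+1)\bigr)$. It cannot be meromorphic there,
whereas the series of $g_k$ is.
\end{proof}

By work of Watson \cite{Wa}, $h=1$ forces $d\le10$, and only finitely
many similarity classes with $d\ge3$ have this property. They are listed
in \cite{LK}. The orders are governed by a slightly different condition.
Below, `almost all' refers to the count by increasing index.

\begin{theorem}\label{orders}
  Let $\gG$ be a rational lattice with $d\ge3$. If its spinor genus
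  consists of one class, each MCSL has order at most $2d(|S|^2+1)$, and
  at most $d$ when $h=1$. Otherwise, there are MCSLs of every order.

  In either case, almost all MCSLs have order at most $d$, and almost all
  MCSLs of index prime to $2\det\gG$ have order at most six. For
  $d\ge9$, a positive proportion of the latter have order exactly six.
\end{theorem}
\begin{proof}
Suppose that the spinor genus contains a second class. By
Lemma~\ref{universal}, there is a $P$-cube with base $\gG$ and $|P|=r$
in which $\gG^A$ is isometric to $\gG$ exactly for $|A|\le1$. The
intersection $M$ of these $r+1$ lattices is an MCSL. By
Fact~\ref{neighbours}, no further copy of $\gG$ contains $M$, and no
$\gG^{\{p\}}$ can be omitted. So, $M$ has order $r$.

The bound for $h=1$ is in Lemma~\ref{basic}. Suppose now only that each
$L$ with $\theta(L)=0$ is isometric to $\gG$, and let
$M=\gG\cap\bigcap_iL_i$ with $\theta(L_i)=0$. At each $p$, select $d$
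indices $i(p,1),\dots,i(p,d)$ that suffice to cut out $M_p$, as in
Lemma~\ref{basic}. Call $p$ a \emph{witness} for $\sigma\in S$ if
$\sigma=\theta_p(L_{i,p})$ for some $i$, and call $\sigma$
\emph{frequent} if it has at least $2|S|$ witnesses. The witnesses of
the other values form a set $T$ of at most $2|S|^2$ primes. We keep the
at most $2d|S|^2$ lattices selected at these primes.

Choose disjoint sets $P_1$ and $P_2$, each made of distinct witnesses,
one for each frequent value. For $\nu\in\{1,2\}$ and $1\le l\le d$, form
the lattice with components $L_{i(p,l),p}$ for $p\notin T\cup P_\nu$ and
$\gG_p$ elsewhere. Its value of $\theta$ is a sum of frequent values,
hence of distinct ones. It becomes $0$ when we replace $\gG_p$ by a
suitable $L_{i,p}$ at the corresponding witnesses in $P_\nu$. This gives
$2d$ copies of $\gG$ that contain $M$ and, together with $\gG$, cut out
$M_p$ for all $p\notin T$. The stated bound follows.

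The remaining claims come from $E_d(x),E_6(x)=o(x^{d-1})$, together with
Lemma~\ref{basic} and Proposition~\ref{six}. Here, we use that
prescribing the components at finitely many primes still leaves
$\gg x^{d-1}$ sublattices, by taking squarefree index elsewhere.
\end{proof}

\begin{remark}\label{counter}
Without rationality, the answer to Zeiner's question is negative. Let
$e_1,\dots,e_4$ be orthogonal vectors whose squared lengths are linearly
independent over $\QQ$, and put
\[
   \gG\,=\,\bigl\langle e_1,e_2,e_3,e_4,\tfrac13(e_1+e_2+e_3),
   \tfrac15(e_1+e_2+e_4)\bigr\rangle_{\ZZ}\, .
\]
A coincidence isometry has a rational matrix in the basis $(e_i)$, so it
preserves the square of each coordinate. Hence, $\OC(\gG)$ consists of the
$16$ sign changes. One of them fixes $\gG_3$ if the signs at
$e_1,e_2,e_3$ agree. Otherwise, its CSL has the component
$\langle e_1,\dots,e_4\rangle$ at $3$. The same holds at $5$, with the
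signs at $e_1,e_2,e_4$. This gives
$\varPhi^{(k)}_\gG(s)=(1+3^{-s})(1+5^{-s})$ for all $k$, whereas
$\fiso(3)=\fiso(5)=1$ and $\fiso(15)=5$.
\end{remark}

\section{The root lattice $A_4$ and its generating function}

The lattice $A_4$ has class number one \cite{LK}, and all primes are
tame. Let $\chi=\bigl(\frac{p}{5}\bigr)$ be the Legendre symbol, put
$t=p^{-s}$, and define
\[
  (c_p,X_p)\,=\,\begin{cases}
   \bigl((p+1)^2,\ \frac{1+t^2}{1-t^2}\bigr), & p\equiv\pm1\;(5)\, ,\\[1mm]
   \bigl(p^2+1,\ \frac{1+t^4}{1-t^4}\bigr), & p\equiv\pm2\;(5)\, ,\\[1mm]
   \bigl(30,\ 1+\frac{1}{5(1-t^2)}\bigr), & p=5\, .
  \end{cases}
\]
For good $p$, this $c_p$ is the one from Fact~\ref{neighbours}. Further,
let
\begin{align*}
  Y_p&\,=\,\frac{(p-\chi)\,p^2t^3}{1-p^3t^3}
     \Bigl(X_p+\frac{p+1}{1-p^4t^3}\Bigr),\\
  W_p&\,=\,X_p+Y_p+\frac{1-\chi p^3t^3}{(1-p^2t)(1-p^4t^3)}\, ,\\
  F_p&\,=\,\frac{1}{(1-pt^2)(1-\chi pt^2)}
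     \Bigl(X_p+\frac{c_p\,Y_p}{p(p+1)}+\frac{c_p\,t\,W_p}{2(1-p^2t)}\Bigr).
\end{align*}

\begin{theorem}\label{a4}
  A sublattice $M\subset A_4$ is an MCSL if and only if the leading form
  of $M_p^*$ has a smooth zero for each prime $p$ that divides its index.
  The largest order of an MCSL is four, and
  \begin{align*}
   \varPhi^{(\infty)}_{A_4}(s)&\,=\,(1+5^{1-s}F_5)\prod_{p\ne5}F_p\\
   &\,=\,1+\frac{5}{2^s}+\frac{10}{3^s}+\frac{30}{4^s}+\frac{6}{5^s}
   +\frac{50}{6^s}+\frac{50}{7^s}+\frac{200}{8^s}+\frac{135}{9^s}
   +\frac{30}{10^s}+\frac{144}{11^s}+\ldots
  \end{align*}
\end{theorem}
\begin{proof}
The criterion and the bound four follow from Lemma~\ref{basic} and
Theorem~\ref{criterion}. The form on $A_4/2A_4$ has Witt index one. A
$2$-adic self-dual lattice inside $\frac12A_4\otimes\ZZ_2$ thus has image
at most a line in $\frac12A_4/A_4$. So, the MCSL $2A_4$ has order four.

We evaluate Proposition~\ref{formula}. Here,
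$\delta(L)=c_p(p-1)/p^3$, while $D=5$ for $p=5$ and $D=1$ otherwise. The
lattice $L_1$ is $\oo=\ZZ[\frac{1+\sqrt5}{2}]\otimes\ZZ_p$, with a unit
multiple of the norm form, and $p^{\alpha(y)}$ is the norm of the
denominator ideal of $y$. Each $N_1$ has the form
$\xi(\oo+p^{-r}\ZZ_p)$, where $r\ge0$ and the largest $\oo$-submodule
$\xi\oo$ are unique. For $r\ge1$, each pair $(\xi\oo,r)$ belongs to
$p^r(1-\chi/p)$ lattices. We need $\xi\oo\supset L_1^*$, with index
$p^\nu$ say. Then, $[N_1:L_1^*]=p^{\nu+r}$, and $Q(N_1)$ generates
$p^{-j_0}\ZZ_p$, where $p^{j_0}=Dp^{\nu+2r}$.

Write $j=j_0+i$ with $i\ge0$. The denominator in
Proposition~\ref{formula} is $\delta(L)$ for $i=r=0$, it is $1-p^{-2}$ for
$i=0<r$, and it is $2(1-p^{-1})$ for $i>0$. Moreover,
\[
   D^{-1}p^{3j-n}\,t^n\,=\,(pt^2)^\nu\,(p^3t^3)^r\,(p^2t)^i
\]
for $p\ne5$, with an extra factor $5t$ on the right for $p=5$.

Put $\lambda_r=j_0+1-\bar\alpha(N_1)$. If $r\ge1$, one has $\alpha=j_0$
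outside the sublattice $\xi(\oo+p^{1-r}\ZZ_p)$, which has index $p$. This
gives $\lambda_r=1+(\lambda_{r-1}+1)/p$. The initial value $\lambda_0$ is
\[
   1+\sum_{l=1}^{\nu_1}p^{-l}+\sum_{l=1}^{\nu_2}p^{-l}\, ,\qquad
   1+2\sum_{l=1}^{\nu/2}p^{-2l}\qquad\text{or}\qquad
   1+\sum_{l=1}^{\nu+1}p^{-l}\, ,
\]
for $\chi=1$, $-1$ or $0$. In the first case, $\nu=\nu_1+\nu_2$ is the
splitting between the two prime ideals, and in the second, $\nu$ is even.

Summed over $\xi\oo$, the weights $(pt^2)^\nu$ give
$Z=(1-pt^2)^{-1}(1-\chi pt^2)^{-1}$, and $\lambda_0(pt^2)^\nu$ gives
$ZX_p$. By the recursion, the weighted sum of the $\lambda_r$ over all
$N_1$ with $r\ge1$ is $ZY_p$. The total weight of all $N_1$ is
$Z(1-\chi p^3t^3)/(1-p^4t^3)$. Together with
\[
   \sum_{i\ge1}(\lambda_r+i)(p^2t)^i\,=\,
   \frac{p^2t}{1-p^2t}\Bigl(\lambda_r+\frac{1}{1-p^2t}\Bigr),
\]
these sums yield the three terms of $F_p$. For $p\ne5$, the summand with
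$j=0$ supplies the constant term $1$, which has to be added for $p=5$.
\end{proof}

The coefficient $6$ at $m=5$ agrees with the CSL count announced in
\cite{BGHZ}. The first MCSLs that are not ordinary CSLs have index $4$.
They are the ten intersections of two CSLs of index $2$.

\section{Related results and outlook}

For $d=3$ and good $p$, the lattices $N_1$ in Proposition~\ref{formula}
are the $p^{-r}L_1$, and the same summation gives the Euler factor
\[
  \frac{1}{1-pt^3}\Bigl(X+\frac{(p+1)\,t}{2(1-pt)}
  \Bigl(X+\frac{1}{1-pt}\Bigr)\Bigr),\qquad X\,=\,\frac{1+t^3}{1-t^3}\, .
\]
This covers the odd primes for the cubic lattices, which were treated
with quaternions in \cite{Z1,BZ}. For $D_4$, $A_6$, $E_6$ and $E_8$, which
have class number one, Theorem~\ref{criterion} describes all MCSLs, and
Proposition~\ref{formula} counts them.

The lattices $\ZZ^d$ show both types of behaviour. They have $h=1$ for
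$d\le8$, but $h>1$ and $|S|=1$ for $d\ge9$, see \cite[\S\,106]{OM}. So,
their counting functions are multiplicative, and their orders are bounded,
up to dimension eight and in no higher dimension.

Some questions remain. We have summed the formula of
Proposition~\ref{formula} only for $d\le4$, and we do not know whether
six copies suffice at the prime $2$ for even unimodular lattices. It would
also be of interest to extend Theorem~\ref{main} to non-rational lattices,
and to the modules over real number fields that describe quasicrystals.

\end{document}
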